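\documentclass{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title[Nearly optimal searches for pulsar glitch ringdowns]{Coherent network searches for pulsar glitch ringdowns with guaranteed and nearly optimal detection efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pulsar glitch may excite damped oscillations that radiate gravitational waves. The efficiency of searches for these ringdowns is measured with injections, which apply to one noise spectrum and do not show how much better another search could be. We give a coherent search for ringdowns of unknown onset, frequency, damping time and polarization. Its efficiency is bounded in closed form for every detector network and every stationary Gaussian noise spectrum. With the parameters of the search for the 2024 Vela glitch, it detects every ringdown of network signal-to-noise ratio (SNR) 10.7 with probability at least 90\%, at false alarm probability $10^{-3}$. We also bound the efficiency of every possible search. In the narrow-band model with known polarization, we determine the smallest detectable SNR up to an error of the order of its reciprocal. For the Vela parameters and white noise it lies between 8.35 and 9.3.
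\end{abstract}

\section{Introduction}

In a glitch, the spin of a neutron star rises abruptly. For the Vela pulsar the associated energy is about $10^{43}$~erg. Part of it may go into oscillation modes, whose frequencies and damping times depend on the mass and radius of the star~\cite{AK}. The expected signal is a ringdown from a known direction. Its onset is known only to within minutes, and its frequency is uncertain by kilohertz.

Hayama et al.~\cite{Hayama} applied the coherent pipeline {\tt RIDGE}, based on Tikhonov regularization~\cite{Rakhmanov}, to this problem. They estimated its receiver operating characteristic (ROC) by Monte Carlo simulation, for eight ringdowns and one noise model. Clark et al.~\cite{Clark} proposed a Bayesian ringdown search, and such a search was carried out for the 2006 Vela glitch~\cite{Abadie}. The most recent targeted search, for the 2024 Vela glitch, used three unmodeled pipelines~\cite{LVK}. Sensitivities in these works come from injections, and current forecasts assume that the SNR needed by one network carries over to another~\cite{BK}.

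The theory of templated searches is also incomplete. Ringdown banks are laid out with a metric computed for white noise~\cite{Creighton,Nakano}. Nakano et al.~\cite{Nakano} checked such a bank numerically against the TAMA300 spectrum. In statistics, detection thresholds for sums of undamped~\cite{JN} or damped~\cite{Ostrovskii} sinusoids in white noise, without an unknown onset, have been found up to constant or logarithmic factors. Finer asymptotics are known for scans over rectangular pulses~\cite{SA}. These results do not give the SNR that a glitch search needs.

In this paper we first show that the match between two ringdowns in any noise spectrum is controlled by the hyperbolic distance between their complex frequencies. This gives one fixed bank, and one ROC guarantee, for all networks and spectra. We then bound the ROC of all searches. In the narrow-band model, the smallest SNR detectable with efficiency $\beta$ at false alarm probability $\alpha$ is
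\begin{equation}\label{main}
\rho_*=u_*+\Phi^{-1}(\beta)+O(1/u_*),\qquad Nu_*^4e^{-u_*^2/2}=\alpha .
\end{equation}
Here $\Phi$ is the normal distribution function, and $N=TB\ln(\tau_+/\tau_-)$ for an on-source window $T$, a band $B$ and damping times between $\tau_-$ and $\tau_+$. All results assume Gaussian noise of known spectrum. The numbers quoted are evaluations of formulas, and no simulation is reported.

\section{Overview of the search}

The data streams are first shifted to remove the delays for the direction of the pulsar. Let $F$ be the matrix of antenna patterns, taken to be constant. Let $S(f)$ be the one-sided cross-spectral matrix of the noise, with $S(-f)=\overline{S(f)}$. Put $W=F^TS^{-1}F$, and set $W=0$ outside the analysis band and in any notches around lines. We assume only that this positive semidefinite $2\times2$ matrix is bounded. It may be singular. For waveforms $h=(h_+,h_\times)$ define
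\begin{equation}
(h|h')=2\int_{-\infty}^{\infty}\tilde h(f)^\dagger W(f)\tilde h'(f)\,df ,
\end{equation}
and identify waveforms whose difference has norm zero. The network SNR is $\rho=\|h\|$. When $h$ is present, the outputs $X(e)$ of filters $e$ are jointly Gaussian, with means $(h|e)$ and covariances $(e|e')$.

A ringdown vanishes before its onset $t_0$. Afterwards it is
\begin{equation}
h(t)={\rm Re}\,[a\,e^{2\pi ip(t-t_0)}],\qquad p=f_0+\frac{i}{2\pi\tau},\qquad a\in\mathbb{C}^2 .
\end{equation}
We call $p$ its pole. The search range is $t_0\in[0,T]$, $\tau\in[\tau_-,\tau_+]$, and $f_0$ in a band of positive frequencies of width $B$. We write $\Lambda=\ln(\tau_+/\tau_-)$ and $N=TB\Lambda$.

The ringdowns with given $p$ and $t_0$ form a real vector space $V_{p,t_0}$ of dimension at most four. With an orthonormal basis $e_i$ of this space, put $R_{p,t_0}^2=\sum_iX(e_i)^2$. This is the usual coherent maximum likelihood statistic (see, e.g.,~\cite{Pai}). Rank deficiency of the network can only lower the dimension, so no regulator is needed. The search reports a detection if $R>u$ for some template of the following bank.

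Choose an integer $K$, and put $b=\Lambda/K$ and $y_k=e^{kb}/(2\pi\tau_+)$. For each row $k=0,\dots,K-1$, divide the band into
\begin{equation}
m_k=\lceil B/(be^{b/4}y_k)\rceil
\end{equation}
equal cells. Above the center of each cell place a pole with imaginary part $y_ke^{b/2}$. The onsets are the centers of $\lceil T/\Delta\rceil$ equal cells of $[0,T]$. The bank does not depend on $W$.

Let $d(p,q)$ be the distance in the hyperbolic metric $|dp|/{\rm Im}\,p$. It satisfies
\begin{equation}
\sinh^2\frac d2=\frac{|p-q|^2}{4\,{\rm Im}\,p\;{\rm Im}\,q},\qquad \tanh\frac d2=\left|\frac{p-q}{p-\bar q}\right| .
\end{equation}
If $y_k\le{\rm Im}\,p\le y_{k+1}$, the nearest pole $q$ of row $k$ has $\sinh^2(d/2)\le\sinh^2(b/4)+b^2/16\le\sinh^2(\sqrt2\,b/4)$. Every pole in the search range therefore has a template pole with
\begin{equation}\label{cover}
d(p,q)\le b/\sqrt2 .
\end{equation}

\section{Analysis and results}

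We begin with the geometry of the templates. The match of two waveforms is the modulus of their normalized inner product.

\begin{theorem}\label{geom}
The following hold for every $W$.

(a) The complex modes $a/(f-p)$ and $a/(f-q)$, if their norms are nonzero, have match at least $1/\cosh[d(p,q)/2]$. Equality holds when $W$ is constant.

(b) Every nonzero $h\in V_{p,t}$ makes an angle of at most $d(p,q)$ with some element of $V_{q,t}$.
\end{theorem}

\begin{proof}
(a) With $\gamma=(q-\bar q)/(p-\bar q)$,
\begin{equation}
\frac{1}{f-p}-\frac{\gamma}{f-q}=\frac{p-q}{p-\bar q}\;\frac{f-\bar q}{f-q}\;\frac1{f-p}.
\end{equation}
The factor multiplying $1/(f-p)$ on the right has modulus $\tanh(d/2)$ at every real $f$. Whatever the weight, the sine of the angle between the two complex lines is thus at most $\tanh(d/2)$. For constant $W$, contour integration gives the match $2({\rm Im}\,p\;{\rm Im}\,q)^{1/2}/|p-\bar q|=1/\cosh(d/2)$.

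(b) Take $t=0$. The elements of $V_{p,0}$ are the functions $\tilde h=(A_0+iA_1f)/[(f-p)(f+\bar p)]$ with $A_0,A_1\in\mathbb{R}^2$. Let $z(s)$ be the geodesic from $p$ to $q$, let $y={\rm Im}\,z$, and put
\[
\tilde h_s=\frac{y\,(A_0+iA_1f)}{(f-z)(f+\bar z)} .
\]
This path starts at a positive multiple of $h$ and ends in $V_{q,0}$. Its derivative is
\[
\partial_s\tilde h_s=\left[\dot z\left(\frac1{f-z}-\frac i{2y}\right)-\dot{\bar z}\left(\frac1{f+\bar z}-\frac i{2y}\right)\right]\tilde h_s .
\]
Each expression in round brackets has modulus $1/(2y)$ for real $f$. Hence $\|\partial_sh_s\|\le(|\dot z|/y)\|h_s\|$. The unit vector $h_s/\|h_s\|$ therefore travels a distance of at most $\int|dz|/y=d(p,q)$.
\end{proof}

Part (a) is a form of the Schwarz--Pick inequality, applied to the Cauchy transform of $a^\dagger Wa$. It says that white noise is the worst case for complex modes, in line with the numerical finding of~\cite{Nakano}. Part (b) covers real waveforms of any quality factor, with a factor of about two in the angle.

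\subsection{ROC curve}

\begin{theorem}\label{roc}
Suppose that $W=0$ for $|f|>f_{\max}$, and that $\psi=b/\sqrt2+\pi f_{\max}\Delta<\pi/2$. The bank has
\begin{equation}\label{size}
M\le\lceil T/\Delta\rceil\left(K+2\pi B\tau_+e^{b/4}/b^2\right)
\end{equation}
templates. For every such $W$, the false alarm probability and the probability of detecting any ringdown of SNR $\rho$ in the search range satisfy
\begin{equation}\label{roceq}
P_F\le M(1+u^2/2)e^{-u^2/2},\qquad P_D\ge\Phi(\rho\cos\psi-u).
\end{equation}
\end{theorem}

\begin{proof}
Summing the $m_k$ and using $1-e^{-b}\ge be^{-b/2}$ gives (\ref{size}). In noise alone, each $R^2$ is $\chi^2$ with at most four degrees of freedom. The union bound gives $P_F$.

By (\ref{cover}) and Theorem~\ref{geom}(b), the signal is within an angle $b/\sqrt2$ of a unit vector $e\in V_{q,t_0}$, where $q$ is a template pole. Shift $e$ to the nearest template onset, by a time $\delta$ with $|\delta|\le\Delta/2$. The result $e'$ satisfies
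\[
(e|e')=2\int\tilde e^\dagger W\tilde e\,\cos(2\pi f\delta)\,df\ge\cos(\pi f_{\max}\Delta).
\]
The triangle inequality for angles gives $(h|e')\ge\rho\cos\psi$. Finally, the statistic $R$ of this template is at least $X(e')$, which has unit variance.
\end{proof}

The same proof covers any burst within an angle $\psi_0<\pi/2-\psi$ of a ringdown, such as a ringdown with a smoothed onset. One replaces $\psi$ by $\psi+\psi_0$.

\subsection{Limit on the ROC curve of any search}

Let $\rho_*$ be the infimum of those $\rho$ for which some test has $P_F\le\alpha$, and $P_D\ge\beta$ for every ringdown in the range with SNR at least $\rho$. We bound it from below by Ingster's truncated second moment method~\cite{IS}. Expanding in Laguerre polynomials $L_n$ lets us keep the constants.

For $\xi=v^2/2\ge1$ define
\[
\lambda_\rho(x)=e^{-\rho^2/2}I_0(\rho\sqrt{2x}),\qquad g(x)=\lambda_\rho(x)e^{-x},\qquad g_*=\max_{x\le\xi}g(x).
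\]
Then $g$ is a probability density, and $\int_\xi^\infty g\,dx$ is the Marcum function $Q_1(\rho,v)$. With $r=\sqrt{2x}$ we have $g=e^{-(r-\rho)^2/2}e^{-\rho r}I_0(\rho r)$. It follows that $g_*\le1$ and $g_*=O(1/\rho)$. Expand
\[
\lambda_\rho(x)1_{x\le\xi}=\sum_{n\ge0}a_nL_n(x),\qquad a_n=\int_0^\xi gL_n\,dx .
\]

\begin{lemma}\label{conv}
Let $\Pi$ be a random two-dimensional real space of signals, and let $e$ be a uniformly distributed unit vector in $\Pi$. Let $P'$ be the projection onto an independent copy of $\Pi$, and put $\nu_n=E\|P'e\|^{2n}$. For any test with $P_F\le\alpha$, the average probability of detecting $\rho e$ is at most
\begin{equation}\label{conveq}
Q_1(\rho,v)+\alpha+\Big(\alpha\sum_{n\ge1}a_n^2\nu_n\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $2x_\Pi$ be the sum of the squared filter outputs for an orthonormal basis of $\Pi$. Given $\Pi$, the likelihood ratio averaged over $e$ is $\lambda_\rho(x_\Pi)$. Write $E_0$ for the expectation in noise alone. For two fixed planes,
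\[
E_0[\lambda_r(x_\Pi)\lambda_s(x_{\Pi'})]=E_{e,e'}\exp[rs(e|e')]=E_eI_0(rs\|P'e\|).
\]
Since $\lambda_r=\sum_n(-r^2/2)^nL_n/n!$, comparing powers of $r$ and $s$ gives
\[
E_0[L_n(x_\Pi)L_m(x_{\Pi'})]=\delta_{nm}E_e\|P'e\|^{2n}.
\]
Thus $Z=E_\Pi[\lambda_\rho(x_\Pi)1_{x_\Pi\le\xi}]$ has null mean $a_0\le1$ and null variance $\sum_{n\ge1}a_n^2\nu_n$. A test $\phi\in[0,1]$ has average efficiency
\[
E_0[\phi\,E_\Pi\lambda_\rho(x_\Pi)]\le Q_1(\rho,v)+a_0E_0\phi+E_0[\phi(Z-a_0)].
\]
The Cauchy--Schwarz inequality bounds the last term.
\end{proof}

To apply this for a general $W$, draw $p$ from any distribution on the search range, and choose orthonormal $e_1,e_2\in V_{p,0}$. Define
\[
\sigma(f)=E[\tilde e_1^\dagger W\tilde e_1+\tilde e_2^\dagger W\tilde e_2],\qquad \frac1{B_{\rm eff}}=2\int\sigma^2df .
\]
Here $\sigma$ is the mean spectrum of the whitened signals, and $\int\sigma\,df=1$. If it is flat over the band and its mirror image, and zero elsewhere, then $B_{\rm eff}=B$.

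\begin{theorem}\label{any}
For every $W$, a test with $P_F\le\alpha$ and efficiency at least $\beta$ for all ringdowns of SNR $\rho$ must satisfy
\begin{equation}\label{anyeq}
\beta\le Q_1(\rho,v)+\alpha+g_*\left(\frac{\alpha e^{\xi}}{TB_{\rm eff}}\right)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Pi$ be the span of $e_1,e_2$, shifted to a uniformly distributed onset. Denote a time shift by $U_t$. The Plancherel and Cauchy--Schwarz relations give
\[
\int(e_i|U_te'_j)^2dt\le4\int(\tilde e_i^\dagger W\tilde e_i)(\tilde e_j'^\dagger W\tilde e'_j)\,df .
\]
Now $\nu_1$ is half the expected sum of the four squared overlaps. Hence $\nu_n\le\nu_1\le(2/T)\int\sigma^2df=1/(TB_{\rm eff})$. Also $\sum a_n^2=\int_0^\xi g^2e^xdx\le g_*^2e^\xi$. Insert both bounds in (\ref{conveq}).
\end{proof}

Let $T\to\infty$ with everything else fixed, $\alpha<\beta<1$ and $B_{\rm eff}>0$. Take $\xi=\ln(TB_{\rm eff})$ in (\ref{anyeq}), and let $\psi\to0$ slowly in (\ref{roceq}). Both bounds then give $\rho_*\sim[2\ln(TB)]^{1/2}$. The fixed bank is therefore optimal to leading order for every spectrum.

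\subsection{The optimal threshold}

To go beyond leading order we use the narrow-band model. Its signals are $\tilde s=A\,e^{-2\pi ift_0}/(f-p)$ with $A\in\mathbb{C}$, and its inner product is ${\rm Re}\int w\,\overline{\tilde s}\,\tilde s'df$ for a scalar weight $w$ on the real line. The model is exact for a circularly polarized wave when $W$ is a multiple of the identity, with $s=h_++ih_\times$. For other known polarizations it is the usual idealization that drops the pole at $-\bar p$. Each template space is now a complex line, so that $R^2$ has two degrees of freedom.

We keep the poles of the bank. In row $k$ we use the onset step $\Delta_k=\epsilon/(\pi y_{k+1})$, which gives $M=\sum_km_k\lceil T/\Delta_k\rceil$ templates.

\begin{theorem}\label{sharp}
(a) Let $w$ be constant. With $u=[2\ln(M/\alpha)]^{1/2}$, this search has
\begin{equation}\label{wup}
P_F\le\alpha,\qquad P_D\ge Q_1(e^{-\epsilon-b^2/16}\rho,\,u).
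\end{equation}
Any test with $P_F\le\alpha$ and efficiency at least $\beta$ for all ringdowns of SNR $\rho$ satisfies
\begin{equation}\label{wlow}
\beta\le Q_1(\rho,v)+\alpha+\sqrt{\frac\alpha N}\left[g_*\sqrt{\frac{I(\xi)}2}+(2+\sqrt\Lambda)(\xi+2)\right],
\end{equation}
where $I(\xi)=\int_1^\xi(\xi-x)^4e^xx^{-2}dx$.

(b) Let $\sup w\le\kappa\inf w$, $\Lambda\ge1$, $B\tau_-\ge1$ and $T\ge\tau_+$. Let $u_*$ be the larger positive root of $Nu_*^4e^{-u_*^2/2}=\alpha$, and suppose that $\alpha\le1/u_*$. Then (\ref{main}) holds as $u_*\to\infty$, and the search attains it. The implied constant depends only on $\kappa$ and $\beta\in(0,1)$.
\end{theorem}

\begin{proof}
(a) Integration in the time domain shows that two ringdowns with onsets $t\le t'$ have match
\begin{equation}\label{match}
c=\frac{e^{-(t'-t)/\tau}}{\cosh[d(p,p')/2]},
\end{equation}
where $\tau$ is the damping time of the earlier one. A signal in row $k$ has a template onset within $\epsilon/(2\pi y_{k+1})$. This is at most $\epsilon$ times either damping time. By (\ref{cover}) and $\cosh x\le e^{x^2/2}$, the match is at least $e^{-\epsilon-b^2/16}$. With the union bound, this proves (\ref{wup}).

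For the lower bound, apply Lemma~\ref{conv} with $t_0$, $f_0$ and $\ln\tau$ uniform. With $y={\rm Im}\,p$, their distribution is $dt_0\,df_0\,dy/(Ny)$, and $\nu_n=Ec^{2n}$. Fix the first ringdown and extend the integral over the second to all parameters. The onset integral equals $(\tau+\tau')/(2n)$. For real $n>1$ this gives
\begin{equation}\label{mom}
Ec^{2n}\le\frac1{4\pi nN}\int\frac{1+y'/y}{\cosh^{2n}(d/2)}\,\frac{df'dy'}{y'^2}=\frac2{Nn(n-1)} .
\end{equation}
In the last step, the harmonic function $y'/y$ has mean one on hyperbolic circles about $p$, and $\int_0^\infty2\pi\sinh r\,\cosh^{-2n}(r/2)\,dr=4\pi/(n-1)$. For $n=1$, Plancherel's theorem gives $\int c^2dt'df'=1$ at each $\tau'$. Hence $\nu_1\le1/(TB)=\Lambda/N$. Since $|a_1|\le\xi$,
\begin{equation}\label{var}
\sum_{n\ge1}a_n^2\nu_n\le\frac{\Lambda\xi^2+2J}{N},\qquad J=\sum_{n\ge2}\frac{a_n^2}{n(n-1)} .
\end{equation}

The sum $J$ can be written as an integral. Put
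\[
G(x)=\int_x^\infty(t-x)\left[\lambda_\rho(t)1_{t\le\xi}-a_0-a_1(1-t)\right]e^{-t}dt .
\]
By the Rodrigues formula, $n(n-1)L_ne^{-x}$ is the second derivative of $x^2e^{-x}L^{(2)}_{n-2}$. The polynomials $L^{(2)}_{n-2}$ are orthogonal for the weight $x^2e^{-x}$, with squared norm $n(n-1)$. Therefore
\[
J=\int_0^\infty G(x)^2e^xx^{-2}dx .
\]
On $[0,1]$ we have $G(0)=G'(0)=0$ and $|G''|\le\xi+2$. This interval contributes at most $(e-2)(\xi+2)^2/4$. For $x>1$ write $G=G_1-G_2$, where
\[
0\le G_1\le\frac{g_*}2(\xi-x)_+^2,\qquad G_2=[a_0-a_1(1+x)]e^{-x}.
\]
Since $|G_2|\le(\xi+1)(1+x)e^{-x}$, we get $\int_1^\infty G_2^2e^xx^{-2}dx\le4(\xi+1)^2/e$. The triangle inequality now gives
\begin{equation}\label{J}
\sqrt J\le\frac{g_*}2\sqrt{I(\xi)}+1.3\,(\xi+2).
\end{equation}
Equations (\ref{conveq}), (\ref{var}) and (\ref{J}) prove (\ref{wlow}).

(b) Let $c_w$ be the match for the weight $w$, and let $c$ still denote (\ref{match}). Since $1-c_w^2=\min_\gamma\|s-\gamma s'\|^2/\|s\|^2$,
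\begin{equation}\label{lip}
(1-c^2)/\kappa\le1-c_w^2\le\kappa(1-c^2).
\end{equation}
Take $K=\lceil u_*\Lambda\rceil$ and $\epsilon=u_*^{-2}$. The minimal match is then $1-O(u_*^{-2})$. Also $M=O(Nu_*^4)$, so $u\le u_*+O(1/u_*)$. As $Q_1(r,u)\ge\Phi(r-u)$, the search has efficiency $\beta$ at SNR $u_*+\Phi^{-1}(\beta)+O(1/u_*)$.

For the lower bound use the same distribution as in (a), with $v=u_*$ and $\rho=u_*+O(1)$. Plancherel's theorem applied to $w\tilde s$ gives $\nu_1\le\kappa\Lambda/N$. By (\ref{lip}), $c_w^2\le c^{1/\kappa}$ where $c^2\ge1/2$, and $c_w^2\le1-1/(2\kappa)$ elsewhere. For $n\ge4\kappa$, (\ref{mom}) therefore gives
\[
\nu_n\le\frac{16\kappa^2}{Nn^2}+\frac{\kappa\Lambda}N\left(1-\frac1{2\kappa}\right)^{n-1}.
\]
The hypotheses imply $\Lambda\le\ln(TB)\le u_*^2/2$. Hence $\nu_n=O(1/(Nn^2))$ for all $n$ above some $n_0=O(\ln u_*)$. For $n\le n_0$ use $\nu_n\le\nu_1$ and $|a_n|\le(1+\xi)^n$. Together with (\ref{J}) and $I(\xi)=O(e^\xi/\xi^2)$, this yields
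\[
\alpha\sum_{n\ge1}a_n^2\nu_n\le\frac\alpha N\left[O(g_*^2e^\xi/\xi^2)+e^{O(\ln^2u_*)}\right]=O(u_*^{-2}),
\]
because $\alpha/N=4\xi^2e^{-\xi}$ and $g_*=O(1/u_*)$. Finally, $Q_1(\rho,u_*)=\Phi(\rho-u_*)+O(1/u_*)$. By Lemma~\ref{conv}, efficiency $\beta$ is impossible at $\rho=u_*+\Phi^{-1}(\beta)-C/u_*$ when the constant $C$ is large enough.
\end{proof}

The effective number of trials is thus of order $Nu_*^4$. The factor $u_*^4$ cannot be removed by any choice of statistic.

\subsection{Application to the Vela glitches}

{\it The 2024 glitch.} Following the X-pipeline analysis of~\cite{LVK}, take $T=724$~s, the band 200--4000~Hz, damping times 0.01--0.5~s, $\alpha=10^{-3}$ and $\beta=0.9$. Then $N=1.076\times10^7$.

In Theorem~\ref{roc} choose $f_{\max}=4096$~Hz, $K=23$ and $\Delta=2^{-18}$~s. There are fewer than $4.31\times10^5$ poles, $M<8.2\times10^{13}$ and $\cos\psi>0.9856$. The threshold $u=9.25$ gives $P_F<10^{-3}$, and $P_D>0.9$ at $\rho=10.7$. This holds for every spectrum, network and polarization.

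In (\ref{wup}) choose $K=8$ and $\epsilon=0.015$. Then $M<1.37\times10^{10}$ and $u<7.78$. At $\rho=9.3$ we get $P_D\ge Q_1(9.02,7.78)>0.9$.

For the lower bounds, note that $g$ increases on $[0,\xi]$ when $v^2\le\rho^2-2$. This follows from $I_1(y)/I_0(y)\ge y/(1+\sqrt{1+y^2})$~\cite{Amos}. In (\ref{wlow}) take $\rho=8.35$ and $v=7.4$, so that $\xi=27.38$, $Q_1<0.848$ and $g_*<0.0325$. On $[10,\xi]$, convexity gives $(\xi/x)^2\le e^{0.116(\xi-x)}$. Hence
\[
I(\xi)\le\frac{24e^\xi}{0.884^5\xi^2}+\frac{e^{10}(\xi-1)^5}{500}<4.7\times10^{10}.
\]
The right side of (\ref{wlow}) is below $0.848+0.001+0.050<0.9$.

In (\ref{anyeq}) take $\rho=7.4$ and $v=6.5$. If $B_{\rm eff}\ge1$~kHz, the right side is below $0.838+0.001+0.056<0.9$. Table~\ref{tab} collects these results. In the white narrow-band model, our search is within 12\% in amplitude of the best possible one.

\begin{table}
\caption{Network SNR for 90\% efficiency at false alarm probability $10^{-3}$, with the parameters of the 2024 Vela search.\label{tab}}
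\begin{center}
\begin{tabular}{lll}
\hline
Setting & Necessary for any test & Sufficient here\\
\hline
Any spectrum and polarization & 7.4 (if $B_{\rm eff}\ge1$~kHz) & 10.7\\
White narrow-band model & 8.35 & 9.3\\
\hline
\end{tabular}
\end{center}
\end{table}

{\it The 2006 glitch.} Hayama et al.~\cite{Hayama} used segments of 0.5~s with $n_s=1024$ samples, and quoted efficiencies at $\alpha=5\times10^{-3}$. Take $T=0.5$~s, $f_{\max}=1024$~Hz, the band 20--1020~Hz and damping times 4--40~ms. This range contains all their waveforms. With $K=10$ and $\Delta=2^{-15}$~s, we have $M<8.25\times10^7$ and $\cos\psi>0.9661$. With $u=7.33$, Theorem~\ref{roc} guarantees 90\% efficiency at $\rho=8.92$.

No constant regulator lets the likelihood at the position of the pulsar reach this value. Apart from lines, the detector spectra in~\cite{Hayama} are proportional to one another. The regularized likelihood is then a fixed quadratic form in the whitened detector outputs, summed over the $n_s$ samples. It is unchanged when all streams are rotated by one matrix $U\in O(n_s)$. Let $H$ be the whitened signal, with one column per detector. The efficiency for $H$ equals the efficiency for $UH$ with $U$ uniformly distributed. By the singular value decomposition of $H$ and convexity, the likelihood ratio of this mixture has second moment
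\[
E\exp{\rm tr}(H^TUH)\le E\exp(\rho^2U_{11})\le\exp[\rho^4/(2n_s)].
\]
The Cauchy--Schwarz inequality gives $\rho^4\ge2n_s\ln(\beta^2/\alpha)$. Thus $\rho>10.1$ is necessary for every waveform.

This bound is conservative. For a linearly polarized wave the best invariant test is a $\chi^2$ test with 1024 degrees of freedom, for which the normal approximation gives $\rho\approx13.7$. The comparison does not cover the final statistic of {\tt RIDGE}, which combines likelihoods over the whole sky.

\subsection{Reconstructed waveform}

The bank also gives a reconstruction guarantee for every spectrum. Let $P_j$ be the projection onto the $j$th template space, $r_j$ its dimension, and $\hat h_j$ the least-squares fit in that space. Let $\hat h$ be the average of the $\hat h_j$ with weights proportional to $\exp[(R_j^2-2r_j)/4]$. Leung and Barron~\cite{LB} proved that, for any $M$ subspaces and Gaussian noise of unit variance,
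\[
E\|\hat h-h\|^2\le\min_j\left(\|h-P_jh\|^2+r_j\right)+4\ln M .
\]
By the proof of Theorem~\ref{roc}, every ringdown in the range therefore has
\begin{equation}\label{rec}
E\|\hat h-h\|^2\le\rho^2\sin^2\psi+4+4\ln M .
\end{equation}

The signal reconstructed in~\cite{Hayama} has SNRs 10.1, 6.8 and 8.4 in the three detectors, so $\rho=14.8$. With the bank above, (\ref{rec}) is less than 92. A Tikhonov estimate applies one fixed matrix to each whitened sample. If $c_i$ are the eigenvalues of $H^TH$, the best such matrix has mean squared error
\[
\sum_i\frac{c_in_s}{c_i+n_s}\ge\frac{\rho^2n_s}{\rho^2+n_s}>180 .
\]

\section{Conclusion}

We have given a coherent search for glitch ringdowns whose ROC and reconstruction error are bounded for every detector network and every stationary Gaussian spectrum. In the configuration of~\cite{Hayama}, it improves on the regularized likelihood at the pulsar's position in both respects. Its threshold is optimal to leading order for every spectrum. In the narrow-band model we determined the optimal threshold up to a vanishing error, and to within 12\% in white noise for the parameters of the 2024 Vela search. The lower bounds apply to every pipeline, including Bayesian and unmodeled ones.

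The guarantees concern signals close to a ringdown. An unmodeled search can be run alongside by halving $\alpha$, which raises the threshold $u$ by about $(\ln2)/u$, less than 0.1 in these examples. Real data also contain non-Gaussian transients, which call for vetoes and an empirical background. We therefore claim no new observational limit on the Vela pulsar.

\section*{References}
\begin{thebibliography}{99}
\bibitem{AK} Andersson N and Kokkotas K D 1998 {\it Mon. Not. R. Astron. Soc.} {\bf 299} 1059
\bibitem{Hayama} Hayama K, Desai S, Mohanty S D, Rakhmanov M, Summerscales T and Yoshida S 2008 Searches for gravitational waves associated with pulsar glitches using a coherent network algorithm, arXiv:0807.3983
\bibitem{Rakhmanov} Rakhmanov M 2006 {\it Class. Quantum Grav.} {\bf 23} S673
\bibitem{Clark} Clark J, Heng I S, Pitkin M and Woan G 2007 {\it Phys. Rev.} D {\bf 76} 043003
\bibitem{Abadie} Abadie J et al. 2011 {\it Phys. Rev.} D {\bf 83} 042001
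\bibitem{LVK} Abac A G et al. 2025 Constraints on gravitational waves from the 2024 Vela pulsar glitch, arXiv:2512.17990
\bibitem{BK} Ball M and Keitel D 2026 Prospects for simultaneously detecting long and short duration gravitational waves from pulsar glitches with current and future detectors, arXiv:2610.23385
\bibitem{Creighton} Creighton J D E 1999 {\it Phys. Rev.} D {\bf 60} 022001
\bibitem{Nakano} Nakano H, Takahashi H, Tagoshi H and Sasaki M 2003 {\it Phys. Rev.} D {\bf 68} 102003; see also arXiv:gr-qc/0403069
\bibitem{JN} Juditsky A and Nemirovski A 2013 On detecting harmonic oscillations, arXiv:1301.5328
\bibitem{Ostrovskii} Ostrovskii D M 2024 Near-optimal and tractable estimation under shift-invariance, arXiv:2411.03383
\bibitem{SA} Sharpnack J and Arias-Castro E 2014 Exact asymptotics for the scan statistic and fast alternatives, arXiv:1409.7127
\bibitem{Pai} Pai A, Dhurandhar S and Bose S 2001 {\it Phys. Rev.} D {\bf 64} 042004
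\bibitem{IS} Ingster Yu I and Suslina I A 2003 {\it Nonparametric Goodness-of-Fit Testing Under Gaussian Models} (New York: Springer)
\bibitem{Amos} Amos D E 1974 {\it Math. Comp.} {\bf 28} 239
\bibitem{LB} Leung G and Barron A R 2006 {\it IEEE Trans. Inf. Theory} {\bf 52} 3396
\end{thebibliography}

\end{document}
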